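\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hH}{\widehat H}
\begin{document}
\title{Formation and Melting of Screened Wigner Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The position fluctuations, the vibrational gap and the fraction of the box
occupied by charge are determined rigorously, up to absolute constant factors,
for $N\ge3$ electrons in a one--dimensional box with repulsion
$e^{-\alpha r}/r$. The bounds hold for all $N$, all mean distances $r_s$ and all
$\alpha\ge0$. A Wigner molecule exists at some density if and only if
$\alpha a_B\ln^2N\ll1$. The Coulomb tail is not required: for fixed $N$ and weak
screening the molecule survives up to $\alpha r_s\simeq\ln(1/\alpha a_B)$, where
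it melts into a gas of hard rods. This melting persists with a soft core, for
every spin state of the lowest multiplet.
\end{abstract}

A few electrons in a narrow channel can arrange themselves in a row of separate
charges. Such Wigner molecules have been detected in carbon nanotubes by
spectroscopy and by imaging \cite{exp}. Their formation depends on the electron
number $N$, the mean distance $r_s$ and the range of the interaction.

Jauregui, H\"ausler and Kramer \cite{jhk} studied $N\le4$ electrons in a square
well numerically. They found a molecule at large $r_s$, and only a charge density
wave after multiplying the interaction by $e^{-\alpha r}$ with $\alpha a_B=10$.
They inferred that the Coulomb tail is essential. For long wires, elastic theory
and bosonization predict that positional order is lost slowly \cite{schulz}.
H\"ausler, Kecke and MacDonald \cite{hkm} argued that a gated wire is most
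strongly correlated at an intermediate density, and conjectured that it becomes a
hard--core gas when very dilute. Monte Carlo studies find a corresponding loss of
order in one and two dimensions \cite{qmc}. Closest to our question, Vu and Das
Sarma \cite{vu} used diagonalization and a harmonic Lindemann criterion to argue
that a strong short--range repulsion also produces a finite crystal. These results
are numerical or approximate. The rigorous localization results known to us
concern the potential $-|x|$ \cite{plasma} or classical Riesz gases \cite{riesz}.

In this paper we prove matching upper and lower bounds for the exact ground state
throughout the parameter space $(N,r_s,\alpha)$. No parameter is assumed small,
and the crossovers between the regimes are included. The main difficulty is that
the curvature of a screened potential can be exponentially small at typical
distances. The rigidity of the chain then comes from collisions, which the
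harmonic approximation omits. We capture it by an operator inequality that is
uniform in $N$.

We measure lengths in effective Bohr radii $a_B$ and energies in Hartree, write
$a=r_s=L/(N-1)$, and consider
\begin{equation}
H=-\frac12\sum_{j=1}^N\partial_j^2+\sum_{k<l}V(|x_l-x_k|),\qquad
V(r)=\frac{e^{-\alpha r}}{r},
\end{equation}
between hard walls at $0$ and $L$. A soft core will be added at the end. States of
finite energy vanish when two electrons meet. For spin $\frac12$, $H$ is therefore
the sum of $2^N$ copies of the Dirichlet operator on
$S=\{0<x_1<\dots<x_N<L\}$. Let $\psi>0$ be the normalized ground state on $S$, $E$
its energy and $E+\Omega$ the next eigenvalue. Thus $\Omega$ is the vibrational gap
between the two lowest multiplets. We measure the concentration of the charge
density $\varrho$ by the occupied fraction
\begin{equation}
\phi=\frac1{NL}\Big(\int_0^L\sqrt{\varrho(x)}\,dx\Big)^2\le1 .
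\end{equation}
A density that is constant on a set of length $tL$ and zero elsewhere has
$\phi=t$.

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$
if also $B\lesssim A$. Define a core diameter $b$ by $V(b)=\alpha^2$, and a free
length $d$ and a Coulomb logarithm $\ell$ by
\[
d=\min\{a,\ \alpha^{-1}+(a-b)_+\},\qquad
\ell=1+\big(\ln\min\{N,1/\alpha a\}\big)_+ .
\]
For $\alpha=0$ this means $d=a$ and $\ell=1+\ln N$. The scales of energy per
particle, stiffness and displacement are
\[
w=d^{-2}+\ell V(a),\qquad \kappa=w/d^2,\qquad \sigma^2=\kappa^{-1/2}\ln N .
\]
Our main result is that {\em for all $N\ge3$, $a>0$ and $\alpha\ge0$,}
\begin{gather}
\frac1N\sum_j\Var x_j\asymp\max_j\Var x_j\asymp\sigma^2,\label{var}\\
\Omega\asymp\sqrt\kappa/N,\label{gap}\\
\phi\asymp\min\{1,\Lambda\},\qquad \Lambda=\sigma/a .\label{phi}
\end{gather}
In particular, the charge concentrates on a vanishing fraction of the box if and
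only if the Lindemann ratio $\Lambda$ tends to zero. In that case we speak of a
Wigner molecule.

Inserting the definitions gives three regimes, up to constant factors:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|c|c}
 & &\Lambda^2/\ln N&N\Omega\\ \hline
\text{Coulomb}&a\le1/\alpha&(1+a\ell)^{-1/2}&a^{-2}(1+a\ell)^{1/2}\\
\text{screened chain}&1/\alpha\le a\le b&\alpha^{-1}a^{-3/2}e^{\alpha a/2}
 &\alpha a^{-1/2}e^{-\alpha a/2}\\
\text{hard rods}&a\ge\max\{b,1/\alpha\}&(a-b+\alpha^{-1})^2/a^2
 &(a-b+\alpha^{-1})^{-2}
\end{array}
\]
Without screening the molecule forms exactly when $a\gg\ln N$. With screening,
\begin{equation}\label{best}
\inf_a\Lambda^2\asymp\min\{1,\sqrt\alpha\}\,\ln N ,
\end{equation}
and this order is attained at $a=1/\alpha$. For $\alpha\ge1$ one has
$\phi\asymp1$ at every length, consistent with the data of \cite{jhk}. Their
inference about the tail, however, does not extend to weak screening. Fix $N$, put
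$a=t\alpha^{-1}\ln(1/\alpha)$ and let $\alpha\to0$, so that $a/b\to t$. Then
$\phi\to0$ for $0<t\le1$, although the spacing exceeds the screening length by a
diverging factor. For $t>1$, eventually $\phi\asymp1-1/t$. The melting threshold
$t=1$ is thus sharp.

The last column gives the exponents $3/2$ and $2$ for the decay of $\Omega$ with
$r_s$ that were discussed in \cite{jhk}, with an exponential decay between them.
For comparison, the general gap theorem for convex potentials \cite{ac},
$\Omega\ge3\pi^2/(2\,{\rm diam}(S)^2)$, yields only $\Omega\gtrsim N^{-3}a^{-2}$.

The proof estimates in turn the pressure (\ref{press}), the cost of a hole
(\ref{hole}), and the stiffness of each bond (\ref{stiff}). These bound the
fluctuations from above. A deformation of $\psi$ then bounds them from below.
Throughout, $c,C$ are positive absolute constants, and $D$ is a large absolute
constant chosen afresh in each argument.

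Put $f=-V'$, $w_0=d^{-2}+V(a)$ and $p=w/d$. We shall use
\begin{equation}\label{elem}
f=(r^{-1}+\alpha)V,\quad (r^{-1}+\alpha)f\le V''\le(2r^{-1}+\alpha)f,\quad
r^2V''\ge2V,
\end{equation}
as well as $\min\{a,1/\alpha\}\le d\le a$ and $\sum_{n<N}V(na)\asymp\ell V(a)$. The
definition of $d$ also gives
\begin{gather}
d<a\ \Longrightarrow\ \alpha d\ge1\ \text{ and }\ V\ge\alpha^2\text{ on }(0,a-d],
\label{core}\\
V(a-d/2)\lesssim V(a)\ \text{ if }\alpha d\le4,\qquad
V(a-d/2)\lesssim d^{-2}\ \text{ if }\alpha d>4 .\label{half}
\end{gather}
For the last bound, note that $a-d/2\ge b+d/4$, so that
$V(a-d/2)\le\alpha^2e^{-\alpha d/4}$.

Let $x_0=0$, $x_{N+1}=L$ and $r_j=x_{j+1}-x_j$. To avoid boundary terms we add
$\ve\sum_{j=0}^Nr_j^{-4}$ to the potential, call the total $U$, and keep the symbols
$H,E,\psi$. The potential of bond $j$ is $v_j(r)=V(r)+\ve r^{-4}$, with $V$ omitted
for $j=0,N$. Since $C_c^\infty(S)$ is a common form core, the eigenvalues converge
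and $\psi$ converges in $L^2$ as $\ve\to0$. It therefore suffices to treat small
$\ve$, and $o(1)$ refers to this limit at fixed $N,a,\alpha$. We put $\hH=H-E$.
Test functions $\Phi\in C_c^\infty(S)$ are real and normalized, and
$\av{\cdot}$ without a subscript refers to $\psi$.

We use three facts about convex potentials on convex domains \cite{bl}. The ground
state is log--concave. Marginals of log--concave functions are log--concave. By the
Trotter formula, the lowest eigenvalue is consequently convex in any parameter in
which domain and potential are jointly convex with $x$, such as $L$. We also use
the IMS formula $H=\sum\chi H\chi-\frac12\sum|\nabla\chi|^2$ for $\sum\chi^2=1$.

\medskip
We begin with the {\em energy and the pressure},
\begin{equation}\label{press}
E(L)\asymp Nw,\qquad E(L-\delta)-E(L)\gtrsim p\,\delta\quad(0<\delta<L).
\end{equation}
In a box of length $(N-1)a'$, place electron $j$ in a smooth bump of width $t/2$
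next to the point $(j-1)a'$. The energy is
$\lesssim Nt^{-2}+N\sum_{n<N}V(na'-t)$. With $a'=a$ and $t=d/2$ this is
$\lesssim Nw$, by (\ref{half}). With $a'=a+Dd$ and $t=Dd/2$ it is
$\lesssim Nw/D$, because $\alpha d+d/a\ge1$ implies $V(n(a+Dd/2))\le2V(na)/D$. By
convexity of $E(L)$, it only remains to show $E\gtrsim Nw$.

Since $\sum_k(x_{k+n}-x_k)\le nL$, Jensen's inequality gives
\[
U\ge\sum_{n<N}(N-n)V\Big(\frac{nL}{N-n}\Big)\gtrsim N\ell V(a).
\]
If $d=a$, the free fermion energy is $\gtrsim Nd^{-2}$. If $d<a\le b$, then
$V(a)\ge d^{-2}$. In the remaining case take $p'=c'd^{-3}\le\alpha^3/2$, so that
$V(r)+p'(r-b)\ge p'|r-b|$. With $\partial_{r_j}=(\partial_{j+1}-\partial_j)/2$ we
have $H\ge\sum_{j=1}^{N-1}(-\frac12\partial_{r_j}^2+V(r_j))$. Scaling of the Airy
operator gives $E\ge(N-1)(cp'^{2/3}-p'(a-b))$. As $a-b\le d$, this is
$\gtrsim Nd^{-2}$ for small $c'$.

\medskip
Next we show that {\em a hole costs energy in proportion to its length}. As
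quadratic forms,
\begin{equation}\label{hole}
(r_i-a)_+\lesssim d+\frac d{w_0}\hH\quad(1\le i<N),\qquad
r_0,\ r_N\lesssim p^{-1/3}+p^{-1}\hH .
\end{equation}
If $\Phi$ is supported in $x_1>R>p^{-1/3}$, we may move the left wall to
$R-p^{-1/3}$ at a cost $o(1)$. Hence $\av{\hH}_\Phi\ge cp(R-p^{-1/3})-o(1)$. IMS
localization of $x_1$ on the scale $p^{-1/3}$ gives the bound on $r_0$, and $r_N$ is
treated alike. For an inner bond we localize $x_i$ and $x_{i+1}$ on the scale $d$,
at a cost $Cd^{-2}\le Cw_0$. It then suffices to find $R_0\le a/2+Cd$ such that
\begin{equation}\label{hole2}
\av{\hH}_\Phi\ge c\,(w_0/d)(R-R_0)-o(1)
\end{equation}
whenever $\Phi$ is supported in $x_i<z-R$, $x_{i+1}>z+R$, with $R>R_0$.

We close the hole by a flow. Every electron, and each wall, moves towards $z$ with
speed $g(X)$, where $X$ is its distance from $z$ and $g>0$ is decreasing. The wave
function is transported unitarily. We stop when the half--width of the hole is
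$R_0$, after a time $\tau\ge(R-R_0)/g(R_0)$. All other gaps expand, so the
$\ve$--terms increase by at most $o(1)$. With $\theta=-g'$, the rest of the energy
changes at the rate
\begin{align}
&\Big\langle\sum_{\rm opposite}f(X+Y)\big(g(X)+g(Y)\big)
-\sum_{\rm same}f(|X-X'|)\,|g(X)-g(X')|\Big\rangle_\Phi\nonumber\\
&\qquad-\sum_j\int\Big(\theta(X_j)|\partial_j\Phi|^2-\tfrac14\theta''(X_j)\Phi^2\Big),
\label{rate}
\end{align}
where the sums run over pairs on opposite sides and on the same side of $z$. The
box shrinks by at least $2g(L)\tau$. If (\ref{rate}) is at most $\Theta$ in every
state, (\ref{press}) therefore gives
\begin{equation}\label{net}
\av{\hH}_\Phi\ge\big(cp\,g(L)-\Theta\big)\tau-o(1).
\end{equation}

Suppose first that $\alpha a\le c_0=e^{-30}/D$, so that $d=a$. Take $h=Da$,
$R_0=e^{30}h\le1/\alpha$, and
\[
g=\frac1s,\qquad s(X)=4+\frac1{R_0}+\int_{R_0}^XV ,\qquad\text{so that}\quad
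g''\ge f/s^2 .
\]
On either side let $n=n(X)$ count the electrons within distance $X$ of $z$, and let
$W(X)$ be their mutual interaction energy. We express the three parts of
(\ref{rate}) through $n$. Integrals over $X$ start at $R_0$.

Since $rf(r)\ge V(r)$ and $g$ is convex, the same--side sum on each side is at
least $\int g''W\,dX$. Apply Cauchy--Schwarz to the number of electrons in a sliding
window of length $t$. This gives
$2\sum_{k<l}(t-|x_l-x_k|)_+\ge n^2t^2/(X+t)-nt$. Insert this in
$V(r)=\int V''(t)(t-r)_+dt$ and keep only $h\le t\le X$. Using $t^2V''\ge2V$,
$tV\le1$ and $\int_h^\infty tV''\le2/h$, we find
\begin{equation}\label{same}
W\ge\frac{n^2}X\Big(\int_h^XV-1\Big)-\frac nh
\ge\frac{n^2}X\Big(\int_{R_0}^XV+8\Big)-\frac X{4h^2}.
\end{equation}
The last step uses $\int_h^{R_0}V\ge30/e>10$.

In the kinetic sum write $\theta(X_j)=\int_{X_j}^\infty g''$ and
$\theta''(X_j)=\int_{X_j}^\infty g''''$. Differentiation shows
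$|g''''|\lesssim(X^{-1}+\alpha)^2f/s^2\lesssim g''/R_0^2$. The Neumann form
$\sum\int|\partial_j\Phi|^2$ of $n$ spinless fermions in an interval of length at
most $X$ is at least $(n-1)_+^3X^{-2}\int\Phi^2$, as in the local exclusion
argument of \cite{dl}. Each side thus contributes to the kinetic sum at least the
expectation of $\int g''T\,dX$, where
\begin{equation}\label{kin}
T=\frac{(n-1)_+^3}{X^2}-\frac{Cn}{R_0^2}\ge\frac{n^2}{XR_0}-\frac{C'X}{R_0^3}.
\end{equation}
To check the inequality, use the variable $nR_0/X$ and $R_0\le X$.

Let $Q=f(X+Y)(g(X)+g(Y))$, so that $Q_{XY}\ge0$. The opposite--side sum equals
$\iint n_-(X)n_+(Y)Q_{XY}$, where $\mp$ marks the side. We use
$2n_-n_+\le n_-^2Y/X+n_+^2X/Y$. Extending $g$ as a constant below $R_0$ and
integrating by parts,
\begin{align*}
\int_{R_0}^\infty YQ_{XY}\,dY&\le-\int_0^\infty Q_X\,dY\\
&\le2gf+V|g'|+V''\int_0^X\big(g(Y)-g(X)\big)dY ,
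\end{align*}
where omitted arguments are $X$. The last integral is $\int_{R_0}^XYVs^{-2}dY$. It
is at most $2\mu/s^2$, where $\mu(X)=\int_0^XYV\,dY\le\min\{X,1/\alpha\}$, because
$s\ge4$ implies $(\mu/s^2)'\ge XV/2s^2$. Now $\mu V''\le3f$ and $V^2\le f$, so the
right side is at most $(2s+7)f/s^2\le2(s+4)g''$. The opposite--side sum is
therefore bounded by $\int g''(s+4)n^2X^{-1}dX$, summed over the two sides.

This is cancelled exactly by the $n^2$ terms of (\ref{same}) and (\ref{kin}). As
$\int Xg''dX\le2g(R_0)\le2\min\{1,R_0\}$, we may take $\Theta=C(Da)^{-2}$. On the
other hand $s(L)\lesssim a^{-1}+\ell\asymp aw$, so $pg(L)\gtrsim a^{-2}$. These
constants do not depend on $D$. Fixing $D$ large and using
$\tau\gtrsim(R-R_0)(1+1/a)$, we obtain (\ref{hole2}) from (\ref{net}). This also
fixes $c_0$.

For $\alpha a>c_0$ take $2R_0=a+Dd$ with a new $D$, and $g=1+e^{-\alpha(X-R_0)}$.
The kinetic sum equals $\sum_j\int|\partial_j(\theta^{1/2}\Phi)|^2\ge0$. Divide each
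side into cells $\nu\le\alpha(X-R_0)<\nu+1$ with occupation numbers $n_\nu$. A pair
within cell $\nu$ contributes at least $\alpha^2e^{-\nu-2}$ to the same--side sum.
Since $e^{\alpha r}f(r)$ decreases, the opposite--side sum is at most
\[
2f(2R_0)\sum_{\rm sides}\Big(\sum_\nu e^{-\nu}n_\nu\Big)^2
\lesssim f(2R_0)\Big(1+\sum_{{\rm sides},\,\nu}e^{-\nu}n_\nu(n_\nu-1)\Big).
\]
For large $D$, $f(2R_0)\le(Dd)^{-2}$ is a small multiple of $\alpha^2$, and the pair
terms are absorbed. Hence $\Theta\lesssim f(2R_0)\le2\alpha e^{-\alpha Dd}V(a)\le2p/D$.
Since $1\le g\le2$, (\ref{net}) again gives (\ref{hole2}). This proves
(\ref{hole}).

\medskip
We now show that {\em every bond is stiff in every state of low energy}. With
$G=\hH\Phi$,
\begin{gather}
\|G\|^2+\av{v_i''(r_i)}_\Phi\gtrsim
\begin{cases}w_0/d^2,&1\le i<N,\\ \kappa,&i=0,N,\end{cases}\label{stiff}\\
n^{-2}\|G\|^2+\av{V''(x_{k+n}-x_k)}_\Phi\gtrsim(na)^{-3},\qquad 2\le n\le1/\alpha a .
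\label{long}
\end{gather}
For bonds between electrons both statements are immediate if $\|G\|>w_0$.
Otherwise (\ref{hole}) gives $\av{x_{k+n}-x_k}_\Phi\le n(a+Cd)$. Jensen's inequality
for the convex decreasing function $V''$ proves (\ref{long}). If $\alpha d\le4$ it
also gives $\av{V''(r_i)}_\Phi\gtrsim V(a)/d^2$. In view of (\ref{half}), it remains
to prove the lower bound $cd^{-4}$ for an inner bond. This is the contribution of
collisions.

Write $r=r_i$, $v=v_i$ and $\partial=(\partial_{i+1}-\partial_i)/2$. Then
$H=-\partial^2+v(r)+H_\perp(r)$, where $H_\perp(r)$ acts on the midpoint of the pair
and on the other electrons. Convexity of $V$ implies $\partial(U-v)\ge0$.
Integration by parts gives the Rellich identity
\[
\int G\,(2g\,\partial\Phi+g'\Phi)=\int\Big(2g'|\partial\Phi|^2
-\tfrac12g'''\Phi^2-g\,\partial U\,\Phi^2\Big)
\]
for any smooth $g(r)$. We choose $g=(1+e^{(r-a)/Dd})^{-1}$ and put
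$J=\int|g'||\partial\Phi|^2$. Then
\begin{equation}\label{rel}
\av{g|v'|}_\Phi\ge2J-(Dd)^{-3}-\|G\|\big(2\|g\,\partial\Phi\|+d^{-1}\big).
\end{equation}

Suppose that $\|G\|^2+\av{v''}_\Phi\le\delta^2d^{-4}$ with $\delta$ small. By
(\ref{core}), $V''\ge d^{-4}$ for $r\le a-d$, so this region has probability at most
$\delta^2$. By (\ref{hole}), an interval $I=[a-d,a+Cd]$ then has probability at
least $3/4$. The next interval $I'$ of the same length has probability at most
$1/4$. Comparing $\Phi$ with its translate by $|I|$ gives
$\int_{r\in I\cup I'}|\partial\Phi|^2\gtrsim d^{-2}$. Thus $J\gtrsim1/(Dd^3)$ for large
$D$, and we fix $D\ge3$ so that $J\ge(Dd)^{-3}$.

To bound $\|g\,\partial\Phi\|$, note that $g^2\le3Dd|g'|$ for $r\ge a-2d$. For
$0<r\le a-d$ put $t=\min\{r/2,1/\alpha\}$. Multiply any test function for
$H_\perp(r)$ by the Dirichlet ground state of the interval $(r-t,r)$. This is an
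admissible trial state for $H$, since decreasing $r$ enlarges the domain of the
other coordinates. As it also lowers $U-v$, we obtain
\[
H_\perp(r)-E\ge-v(r-t)-\pi^2t^{-2}\ge-Cd^2v''(r)-o(1),
\]
where we used (\ref{elem}) and (\ref{core}). Let $\eta(r)$ fall from $1$ to $0$ on
$[a-2d,a-d]$. It follows that
\[
\|\partial(\eta\Phi)\|^2\le\int\big(\eta^2\Phi G+\eta'^2\Phi^2\big)
+Cd^2\av{v''}_\Phi+o(1)\lesssim d^{-2}.
\]
Altogether $\|g\,\partial\Phi\|^2\lesssim dJ$, and the right side of (\ref{rel}) is at
least $(1-C\delta)J\gtrsim d^{-3}$. But $g/(r^{-1}+\alpha)\lesssim d$, so
$g|v'|\le Cd\,v''+o(1)$, and the left side is at most $C\delta^2d^{-3}+o(1)$. This is
impossible if $\delta$ is a sufficiently small absolute constant.

At a wall the same argument applies with $r=r_0$ or $r_N$, with $V$ omitted from
$v$, and with both $a$ and $d$ replaced by $p^{-1/3}$. The kinetic term acquires a
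factor $\frac12$, and the region $r\le a-d$ is empty. The resulting bound is
$p^{4/3}\ge\kappa$. This proves (\ref{stiff}).

\medskip
The {\em upper bound on the fluctuations} uses the operator on vector fields of
Helffer and Sj\"ostrand \cite{hs}, together with the equation for the Hessian of
$\ln\psi$ familiar from \cite{swyy}. Put
\[
A=-{\rm Hess}\ln\psi\ge0,\qquad
{\cal L}=\tfrac12\Delta+\nabla\ln\psi\cdot\nabla,\qquad M=\hH+A ,
\]
with $M$ acting in $L^2(S;{\mathbb R}^N)$. Then $\hH(\psi u)=-\psi{\cal L}u$.
Differentiating the equation for $\ln\psi$ twice gives $A^2-{\cal L}A={\rm Hess}\,U$.
For $u\in C_c^\infty(S;{\mathbb R}^N)$, integration by parts shows that
$-2\av{{\cal L}u\cdot Au}=\sum_k\av{\partial_ku\cdot A\partial_ku}-\av{u\cdot({\cal L}A)u}$.
Therefore
\[
\|M\psi u\|^2\ge\sum_j\|\hH\psi u_j\|^2+\av{u\cdot{\rm Hess}\,U\,u}.
\]
Apply (\ref{stiff}) and (\ref{long}), in homogeneous form, to the functions
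$\psi(u_l-u_k)$ with $u_0=u_{N+1}=0$, and add. Since $\sum n^{-2}<\infty$, we obtain
$M^2\gtrsim K$ on test fields, where $K$ is the constant matrix
\begin{equation}\label{K}
z\cdot Kz=\frac{w_0}{d^2}\sum_{j=0}^N(z_{j+1}-z_j)^2
+\sum_{2\le n\le1/\alpha a}\ \sum_{j=1}^{N-n}\frac{(z_{j+n}-z_j)^2}{(na)^3},
\qquad z_0=z_{N+1}=0 .
\end{equation}

The test fields form an operator core for $M$. Indeed, let $\Xi\in L^2$ solve
$(M+E+1)\Xi=0$. Then $\int\eta^2(U+1)|\Xi|^2\le\frac12\int|\nabla\eta|^2|\Xi|^2$ for
Lipschitz $\eta$ of compact support. Let $r_*=\min_jr_j$, so that
$U\ge\ve r_*^{-4}$. Taking $\eta=(r_*-1/n)_+$ and $n\to\infty$ shows that
$\Xi/r_*\in L^2$. Taking next $\eta=\min\{1,(nr_*-1)_+\}$ shows that $\Xi=0$. Operator
monotonicity of the square root now gives $M\gtrsim K^{1/2}$.

Let $\hH\psi_n=e_n\psi_n$, $n\ge1$, be the excited states. The fields
$\Xi_n=(2e_n)^{-1/2}\psi\nabla(\psi_n/\psi)$ are orthonormal, and differentiation
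gives $M\Xi_n=e_n\Xi_n$. For $z\in{\mathbb R}^N$ one has
$\int(z\cdot x)\psi\psi_n=(2e_n)^{-1/2}\int\psi\,z\cdot\Xi_n$. By Bessel's
inequality,
\begin{equation}\label{cov}
\Var(z\cdot x)\le\tfrac12(\psi z,M^{-1}\psi z)\lesssim z\cdot K^{-1/2}z,\qquad
\Omega^2\gtrsim\min{\rm spec}\,K .
\end{equation}

To estimate $K$, extend $z$ to an odd sequence of period $2N+2$. In the second sum
of (\ref{K}) let $j$ run over a full period, with $n\le\min\{N,1/\alpha a\}$. This
increases the form by at most a constant factor. Indeed, the new terms at the left
wall are bounded by $Ca^{-3}\sum z_j^2/j^2$, which Hardy's inequality controls by
the first sum, and likewise on the right. The new form is diagonal in the vectors
$\sin(\pi kj/(N+1))$, $1\le k\le N$. With $\ell_k=\min\{\ell,1+\ln(N/k)\}$, its
eigenvalues satisfy
\[
\omega_k^2\gtrsim\frac{k^2}{N^2}\,\frac{d^{-2}+\ell_kV(a)}{d^2}
\ge\frac{k^2}{N^2}\,\kappa\,\frac{1+\ln(N/k)}{1+\ln N}.
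\]
Hence (\ref{cov}) yields
\begin{equation}\label{upper}
\Omega\gtrsim\sqrt\kappa/N,\qquad
\Var x_j\lesssim\frac1N\sum_k\omega_k^{-1}\lesssim\sigma^2 .
\end{equation}

\medskip
The {\em lower bound on the fluctuations} is an uncertainty argument in the spirit
of \cite{ps}. As for hard disks \cite{rich}, the deformation must depend on the
configuration in order to respect collisions. Let $Z(x)$ be a smooth vector field
with Jacobian $Z'$, and put $Z_0=Z_{N+1}=0$. Suppose that, for some $q>0$,
\begin{equation}\label{adm}
\begin{gathered}
|Z_j|\le1,\qquad \|Z'\|\lesssim q,\qquad |Z_{j+1}-Z_j|\lesssim qr_j,\\
|\nabla\tr Z'^{\,n}|\lesssim q^n\sqrt N/d\quad(n=1,2),\qquad
\av{Z\cdot{\rm Hess}\,U\,Z}\lesssim q^2Nw .
\end{gathered}
\end{equation}
For small $|t|$, $x\mapsto x+tZ$ maps $S$ injectively into itself. The unitarily
transported ground state has energy
\[
\int\tfrac12\Big|(1+tZ'^{\,T})^{-1}
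\big(\nabla\psi-\tfrac12\psi\nabla\ln\det(1+tZ')\big)\Big|^2+U(x+tZ)\psi^2 .
\]
By minimality this is $E+Bt^2+o(t^2)$ as $t\to0$. Expanding, and using (\ref{adm})
and $\|\nabla\psi\|^2\lesssim Nw$, gives $B\lesssim q^2Nw$. The $t$--derivative of the
state is $-\Gamma$, where $\Gamma={\rm div}(Z\psi^2)/2\psi$. Lower semicontinuity
gives $(\Gamma,\hH\Gamma)\le B$.

We have $(\psi F,\Gamma)=-\frac12\av{Z\cdot\nabla F}$ and
$(\psi F,\hH\psi F)=\frac12\av{|\nabla F|^2}$. Letting $\psi F$ approach $\Gamma$ in
form norm gives $\|\Gamma\|^4\le NB/2$. Taking next $F=z\cdot(x-\av x)$ gives
\begin{equation}\label{unc}
\Var(z\cdot x)\gtrsim\frac{\av{z\cdot Z}^2}{Nq\sqrt w}.
\end{equation}

To construct $Z$ we subtract the rigid part of the spacing. Put
$y_j=x_j-(j-1)(a-d/4)$ and $I=[\frac d{16},\,(N-1)\frac d4-\frac d{16}]$. Let
$Y=\Pi(y)$ be the Euclidean projection onto the convex set of nondecreasing
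sequences in $I$. It is $1$--Lipschitz. If $y_0=Y_0$ and $y_{N+1}=Y_{N+1}$ denote
the endpoints of $I$, then
\begin{equation}\label{iso}
0\le Y_{j+1}-Y_j\le(y_{j+1}-y_j)_+ ,
\end{equation}
because $Y_j<Y_{j+1}$ forces $Y_j\ge y_j$ and $Y_{j+1}\le y_{j+1}$. For $k\ge1$ let
$q=\pi k/|I|$ and $u_k(Y)=\sin q(Y-Y_0)$. Define $Z$ by convolving the $q$--Lipschitz
field $(u_k(\Pi_jy))_j$ twice with a product probability density. Its factors are
smooth, supported in $[-d/32,d/32]$, and have Fisher information $\lesssim d^{-2}$.

The first line of (\ref{adm}) follows from (\ref{iso}). For a constant matrix $P$
and a unit vector $e$, write $\partial_e\tr(PZ')={\rm div}(P\partial_eZ)$. Let
$\partial_e$ act on the once smoothed field and the divergence on the second
density. The result is $\lesssim\|P\|q\sqrt N/d$. The choices $P=1$ and $P=Z'(x)$ give
the trace bounds.

For the last condition put $\beta=a-d/2$. By (\ref{iso}), two electrons at distance
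$r$ satisfy $|Z_l-Z_j|\le q(r-\beta)_+$. We have $V''(r)(r-\beta)_+^2\le5V(r)$ for
$r\le\beta_*=\max\{\beta,1/\alpha\}$. For $r>\beta_*$ it is
$\lesssim V(\beta_*)e^{-\alpha(r-\beta_*)/2}$. Use cells of length $1/\alpha$ with
occupation numbers $n_\nu$. By Young's inequality the latter pairs contribute
$\lesssim V(\beta_*)\sum n_\nu^2\lesssim V(\beta_*)(N+U/\alpha)$. This is
$\lesssim Nw+U$, by (\ref{half}) and $V(\beta_*)\le\alpha$. The $\ve$--terms of the
Hessian contribute $\lesssim q^2U$. Since $\av U\lesssim Nw$, (\ref{adm}) holds.

Let $\bar Y=\Pi(\av y)$ and $I_j=[\bar Y_j,\bar Y_{j+1}]$, $0\le j\le N$. By
(\ref{hole}) and (\ref{iso}), $|I_j|\lesssim d$. Choose
$z^k_j=d^{-1}\int_{I_j}u_k$ for $1\le j<N$, and $z_N^k=0$. The Lipschitz bound and
(\ref{upper}) give
\[
\sum_j|\av{Z_j}-u_k(\bar Y_j)|\lesssim qN(\sigma+d)\lesssim k\sqrt{\ln N}.
\]
Hence $\av{z^k\cdot Z}=|I|/2d+O(k\sqrt{\ln N})$. This is $\asymp N$ for
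$k\le\sqrt N$, provided $N$ exceeds an absolute constant $N_0$. Then (\ref{unc})
gives $\Var(z^k\cdot x)\gtrsim N^2/(k\sqrt\kappa)$. The variational inequality
$\Omega\Var(z\cdot x)\le|z|^2/2$ with $z=z^1$ completes the proof of (\ref{gap}).

Let ${\cal J}$ be the set of $1\le j<N$ with $|I_j|>0$. Bessel's inequality in
$L^2(I)$ gives $\sum_k(z^k\cdot\zeta)^2\lesssim N\sum_{j\in{\cal J}}\zeta_j^2$ for
every vector $\zeta$. Taking $\zeta=x-\av x$ and summing over $k\le\sqrt N$, we obtain
\begin{equation}\label{lower}
\sum_{j\in{\cal J}}\Var x_j\gtrsim N\sigma^2 .
\end{equation}
Together with (\ref{upper}) this proves (\ref{var}).

For $3\le N\le N_0$ take ${\cal J}=\{2\}$. Both (\ref{gap}) and (\ref{lower}) then
follow from $\Var x_2\gtrsim\kappa^{-1/2}$. If $\alpha d>4$ or $V(a)\le d^{-2}$, we
have $E\asymp w\asymp d^{-2}$, and Heisenberg's inequality $\Var x_2\ge1/8E$
suffices. Otherwise $E\asymp V(a)$. Let $\eta$ be a smooth cutoff equal to $1$ on
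$[0,2]$ and $0$ beyond $3$. Take $Z_2=\eta(V(r_1)/E)\,\eta(V(r_2)/E)$, with all other
components zero. On the support of $Z$ we have $r_1,r_2\gtrsim a$, so
$r_{1,2}^{-1}+\alpha\lesssim1/d$. Thus (\ref{adm}) holds with $q=1/d$. Markov's
inequality gives $\av{Z_2}\ge\frac12$, and (\ref{unc}) gives the claim.

\medskip
The {\em charge density} is the sum of the marginal densities $\varrho_j$ of the
$x_j$. Cauchy--Schwarz with the weight $1+(x-\av{x_j})^2/\sigma^2$ gives
$\int\sqrt{\varrho_j}\lesssim\sqrt\sigma$, and hence $\phi\lesssim\Lambda$.
Conversely, (\ref{upper}) and (\ref{lower}) provide at least $cN$ labels in
${\cal J}$ with $\Var x_j\asymp\sigma^2$. By (\ref{iso}) their mean positions are at
least $3a/4$ apart. Their densities are log--concave, so
$\varrho_j\le(\Var x_j)^{-1/2}$ \cite{lv}. Restrict each to
$|x-\av{x_j}|\le C\sigma$ and call the sum $\tilde\varrho$. Then
$\int\tilde\varrho\gtrsim N$ and $\sup\tilde\varrho\lesssim\sigma^{-1}+a^{-1}$. Thus
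$\int\sqrt\varrho\ge(\sup\tilde\varrho)^{-1/2}\int\tilde\varrho\gtrsim
N\min\{\sigma,a\}^{1/2}$, which proves (\ref{phi}).

\medskip
A {\em soft core} lifts the spin degeneracy. Let $H_\lambda$ act on electrons with
spin, with the interaction $V_\lambda=e^{-\alpha r}/\sqrt{r^2+\lambda^2}$ of
\cite{jhk}, and set $\ve=0$. Assume
\begin{equation}\label{soft}
m=\min\{a,1/\alpha\}\ge CN^{26},\qquad \lambda^2\le m ,
\end{equation}
with $C$ large. Then the lowest $2^N$ levels are separated from the rest by a gap
obeying (\ref{gap}), and every state in their span obeys (\ref{phi}). For fixed $N$
and $\lambda$ this covers the whole melting transition at $\alpha\to0$.

To see this, note that $E+\Omega\lesssim Nw\lesssim N^2/m$, and that
$d^2w\lesssim Nm$ by (\ref{half}). Choose $t=cm/N^2$ so that
$V_\lambda(2t)\ge E+\Omega$. Let $\chi_1^2+\chi_2^2=1$ be a partition in the smallest
electron distance, with $\chi_1=0$ below $t$ and $\chi_2=0$ above $2t$. The IMS error
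$Ct^{-2}$ occurs only where the potential exceeds $c/t$, so it is at most
$(C/t)H_\lambda$. On the support of $\chi_1$ we have
$V\le(1+\lambda^2/t^2)V_\lambda$. If $P_0$ projects onto the $2^N$ ground states of
$H$, it follows that
\begin{equation}\label{ims}
(1+\delta)H_\lambda\ge\chi_1H\chi_1+(E+\Omega)\chi_2^2\ge E+\Omega-\Omega\chi_1P_0\chi_1,
\qquad\delta\lesssim N^4/m .
\end{equation}
Also $H_\lambda\le H$. By the min--max principle the first $2^N+1$ levels move by at
most $\xi\Omega$, where $\xi=\delta(E+\Omega)/\Omega\lesssim N^{13/2}m^{-1/2}$. This
proves the statement on the gap.

For a normalized $\Psi$ in the span of the lowest $2^N$ levels, (\ref{ims}) gives
$\|P_0\chi_1\Psi\|^2\ge1-\xi$. Hence $\Psi$ lies within $3\sqrt\xi$ of a normalized
ground state of $H$, and all of these have the density $\varrho$. The functional
$\sqrt\phi$ is $1$--Lipschitz in the state, and the table shows that
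$\sqrt\phi\gtrsim m^{-1/8}$ for $H$. Under (\ref{soft}) the error $3\sqrt\xi$ is a
small fraction of this value, which proves the statement on $\phi$.

\medskip
To summarize, the single stiffness $\kappa$ determines the fluctuations, the
vibrational gap and the concentration of the charge at every density and screening
length. Localization is strongest, up to constants, when the spacing is comparable
to the screening length. For fixed $N$ and weak screening the molecule melts when
the spacing passes the core diameter $b$. The constants in our bounds are not
optimized and do not locate a numerical crossover such as $r_s\approx100\,a_B$. We
have not treated walls of finite height, the size of the splitting inside a
multiplet, or a soft core outside (\ref{soft}).

For experiments, (\ref{var}) and (\ref{gap}) imply
$\Omega\max_j\Var x_j\asymp(\hbar^2/m^*)(\ln N)/N$, with $m^*$ the effective mass.
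This relation between the two quantities probed by spectroscopy and imaging
contains neither the density nor the screening length. A single metallic plane
leaves an $r^{-3}$ tail in place of an exponential one, and for that geometry the
low--density regimes need a separate analysis.

\begin{thebibliography}{99}
\bibitem{exp}S.~Pecker et al., Nature Phys.\ {\bf 9}, 576 (2013); I.~Shapir et al.,
Science {\bf 364}, 870 (2019).
\bibitem{jhk}K.~Jauregui, W.~H\"ausler and B.~Kramer, Europhys.\ Lett.\ {\bf 24}, 581
(1993); cond-mat/9305034.
\bibitem{schulz}L.~I.~Glazman, I.~M.~Ruzin and B.~I.~Shklovskii, Phys.\ Rev.\ B
{\bf 45}, 8454 (1992); H.~J.~Schulz, Phys.\ Rev.\ Lett.\ {\bf 71}, 1864 (1993).
\bibitem{hkm}W.~H\"ausler, L.~Kecke and A.~H.~MacDonald, Phys.\ Rev.\ B {\bf 65},
085104 (2002); cond-mat/0108290.
\bibitem{qmc}L.~Shulenburger et al., {\em Correlation effects in quasi one dimensional
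electron wires}, arXiv:0803.1211; A.~Valenti et al., {\em Critical gate distance for
Wigner crystallization in the two--dimensional electron gas}, arXiv:2501.16430.
\bibitem{vu}D.~Vu and S.~Das Sarma, Phys.\ Rev.\ B {\bf 101}, 125113 (2020);
arXiv:1901.00019.
\bibitem{plasma}H.~J.~Brascamp and E.~H.~Lieb, in {\em Functional Integration and its
Applications}, ed.\ A.~M.~Arthurs (Clarendon, Oxford, 1975); S.~Jansen and P.~Jung,
Commun.\ Math.\ Phys.\ {\bf 331}, 1133 (2014).
\bibitem{riesz}J.~Boursier, arXiv:2112.05881; Y.~R.~Pei, arXiv:2609.28503. Both use
convexity in the ordered coordinates, as we do.
\bibitem{ac}B.~Andrews and J.~Clutterbuck, J.\ Amer.\ Math.\ Soc.\ {\bf 24}, 899 (2011).
\bibitem{bl}H.~J.~Brascamp and E.~H.~Lieb, J.\ Funct.\ Anal.\ {\bf 22}, 366 (1976),
Secs.~3 and 6; A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34}, 335 (1973).
\bibitem{dl}F.~J.~Dyson and A.~Lenard, J.\ Math.\ Phys.\ {\bf 8}, 423 (1967).
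\bibitem{hs}B.~Helffer and J.~Sj\"ostrand, J.\ Stat.\ Phys.\ {\bf 74}, 349 (1994).
\bibitem{swyy}I.~M.~Singer, B.~Wong, S.-T.~Yau and S.~S.-T.~Yau, Ann.\ Scuola Norm.\
Sup.\ Pisa {\bf 12}, 319 (1985).
\bibitem{ps}L.~Pitaevskii and S.~Stringari, J.\ Low Temp.\ Phys.\ {\bf 85}, 377 (1991).
\bibitem{rich}T.~Richthammer, Commun.\ Math.\ Phys.\ {\bf 345}, 1077 (2016);
arXiv:1504.08147.
\bibitem{lv}L.~Lov\'asz and S.~Vempala, Random Struct.\ Algorithms {\bf 30}, 307 (2007).
\end{thebibliography}
\end{document}
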